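\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{keylemma}[theorem]{Key lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\ }

\begin{document}
\title{Geodesic foliations of tori from convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, free of Aubry--Mather theory, of Petrunin's theorem that a contractible closed geodesic is the only obstruction to foliating a Riemannian 2-torus by geodesics.
\end{abstract}

\section{Introduction}

\begin{theorem}\label{thm:main}
Every Riemannian 2-torus carries either a geodesic foliation or a contractible closed geodesic, but not both.
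\end{theorem}

This theorem is due to Anton Petrunin \cite{petrunin}, who traces the question to Mikhael Gromov \cite[7.9]{gromov}.
A Finsler version appears among the problems of Jan Philipp Schr\"oder \cite[10.1]{schroeder}.

We give a new proof of the stronger statement from \cite{petrunin}; Theorem~\ref{thm:main} follows by applying it to the universal cover.

\begin{theorem}\label{thm:plane}
The following holds for every $\ZZ^2$-periodic Riemannian metric $g$ on the plane.
\begin{itemize}
\item[(a)] In the absence of simple closed geodesics, there is a $\ZZ^2$-periodic foliation by globally minimizing geodesics.
\item[(b)] In the presence of a geodesic foliation, no geodesic is closed. Moreover, all the leaves are globally minimizing.
\end{itemize}
\end{theorem}

For the easy part (b) we follow \cite{petrunin}, where the argument is credited to Yves Colin de Verdi\`ere.

\begin{proof}[Proof of (b)]
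Since leaves do not cross, their tangent lines vary continuously; orient them by a continuous unit vector field $X$.
By Poincar\'e--Bendixson theory, the leaves are properly embedded lines, so each has a left and a right side.

A geodesic $\gamma$ that is not contained in a leaf is nowhere tangent to $X$, so $\det(X,\gamma')$ has constant sign.
Thus $\gamma$ passes only from right sides to left sides, or only the other way, and meets each leaf at most once.
Hence closed geodesics, as well as shortest paths between two points of one leaf, must lie in leaves.
Both claims follow.
\end{proof}

The proof of (a) in \cite{petrunin} rests on the structure theory of minimizing geodesics and Busemann functions on tori, and it treats rational and irrational directions separately.
We need neither this theory nor any such cases; our tools are the Hahn--Banach theorem, the Umlaufsatz, and the invariance of Liouville volume.
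The plan is as follows.
If there are no simple closed geodesics, then every disc carries a strictly convex function.
Therefore a path that turns only to the right cannot rotate far to the left.
The leftmost directions that such paths can approach form the foliation.

The last step adapts George Birkhoff's theorem on invariant curves of twist maps \cite{birkhoff}, in the spirit of Yitzhak Katznelson and Donald Ornstein \cite{katznelson-ornstein}; the relevance of twist maps was pointed out in \cite[\S~10.1]{schroeder}.
For surfaces with strictly convex boundary and no closed geodesics, convex functions were constructed by Santiago Betel\'u, Robert Gulliver, and Walter Littman by means of curvature flow \cite{bgl}; see also \cite[Lemma~2.2]{psuz}.
We obtain them directly, by a duality argument of the kind used by Dennis Sullivan \cite{sullivan} and by Reese Harvey and Blaine Lawson \cite{harvey-lawson}.
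It is combined with the classical device of tightening a loop around an obstacle, which also appears in \cite{bangert,glasmachers-knieper,petrunin}.

\section{Preliminaries}

From now on, $g$ is a smooth $\ZZ^2$-periodic metric on $\RR^2$, and $|a,b|$ is its distance.
Geodesics have unit speed, and $[a,b]$ denotes the shortest path between nearby points.
Periodicity makes all local estimates uniform.

\paragraph{Angles.}
Let $(x,\theta)\in\RR^2\times\RR$ stand for the $g$-unit vector at $x$ that is a positive multiple of $(\cos\theta,\sin\theta)$.
This makes $E=\RR^2\times\RR$ the universal cover of the unit tangent bundle.
The geodesic flow lifts to a flow $\Phi^t$ on $E$, which preserves the Liouville volume and commutes with integer shifts of $x$.
The half-turn $R(x,\theta)=(x,\theta-\pi)$ reverses it: $R\Phi^t=\Phi^{-t}R$.

\paragraph{Short segments.}
Given a segment $[a,b]$, let $d$ be the distance function to it, and put $\rho(z)=|a,z|^2$.
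There are constants $c,r>0$ with the following property.
If $|a,b|\le r$, $0<d(z)\le r$, and $d(z)<\min\{|a,z|,|b,z|\}$, then $\rho$ and $d$ are smooth near $z$, and at $z$ we have
\begin{equation}\label{eq:hess}
\Hess\rho\ge g,\qquad \Hess d\le c\cdot d\cdot g.
\end{equation}
The first inequality holds because $\Hess\rho=2g$ at $a$.
For the second, write $g=J^2ds^2+dy^2$ in Fermi coordinates along the segment.
Then $d=|y|$ near $z$, $\Hess y=JJ_y\,ds^2$, and $J_y$ vanishes for $y=0$.
We decrease $r$ so that $16cr^2\le1$ and $2r$ is less than the injectivity radius.

\paragraph{Grid.}
There is a constant $C_0$ such that \textit{any two points are joined by a broken geodesic with at most four edges, along each of which $\theta$ changes by at most $C_0$ in absolute value.}

Indeed, take a shortest noncontractible loop on the cylinder $\RR^2/\ZZ(1,0)$; it exists by periodicity.
It is a simple closed geodesic, since otherwise it would split into two shorter loops, one of them noncontractible.
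The Umlaufsatz, applied to its image under $z\mapsto e^{2\pi iz}$, shows that the total change of $\theta$ along it is zero.
So it lifts to a geodesic $\ell_1$ that runs through a horizontal strip from end to end and along which $\theta$ is periodic.
Construct $\ell_2$ in a vertical strip in the same way.
Every integer translate of $\ell_1$ meets every integer translate of $\ell_2$.
Thus any two points can be joined by a geodesic of uniformly bounded length, an arc of a translate of $\ell_1$, an arc of a translate of $\ell_2$, and one more geodesic of uniformly bounded length.

\section{Foliation from right turns}\label{sec:foliation}

Consider two kinds of moves on $E$: \emph{going straight}, which is $\Phi^t$ with $t\ge0$, and \emph{turning right}, which is $(x,\theta)\mapsto(x,\theta-s)$ with $s\ge0$.
One point of $E$ is \emph{reachable} from another if it is obtained from it by finitely many moves.

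\begin{keylemma}\label{lem:key}
If $g$ has no simple closed geodesics, then there is a constant $C$ such that $\beta\le\alpha+C$ whenever $(y,\beta)$ is reachable from $(x,\alpha)$.
\end{keylemma}

\begin{proof}[Proof of \ref{thm:plane}(a), assuming the key lemma]
Let $U\subset E$ be the set of points reachable from $\{\theta<0\}$.
It is open, $\ZZ^2$-periodic, and mapped into itself by every move.
By the lemma,
\[\{\theta<0\}\subset U\subset\{\theta<C\}.\]
Hence its closure has the form $\bar U=\{\theta\le\varphi(x)\}$ for a periodic function $\varphi\colon\RR^2\to[0,C]$.

\step{The set $\bar U$ is invariant.}
For $t\ge0$ we have $\Phi^{-t}RU=R\Phi^tU\subset RU$, and therefore
\[RU\subset\Phi^tRU\subset\Phi^tU\subset U.\]
Let us measure volumes in $E/\ZZ^2$.
The set $U\setminus RU$ lies in $\{-\pi\le\theta<C\}$, so its volume is finite.
Its image $\Phi^tU\setminus\Phi^tRU$ has the same volume.
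Thus $U\setminus\Phi^tU$ has volume zero, and $\Phi^tU$ is dense in the open set $U$.
It follows that $\Phi^t\bar U=\bar U$ for $t\ge0$, and hence for all $t$.

\step{The function $\varphi$ is Lipschitz.}
The orbit of $(x,\varphi(x))$ lies in $\bar U$.
It projects to a geodesic $\gamma$ with $\gamma(0)=x$; put $p=\gamma(-r)$ and $q=\gamma(r)$.
For $y$ near $x$, lift $[p,y]$ and $[y,q]$ to arcs of orbits that depend smoothly on $y$ and, for $y=x$, lie on the orbit of $(x,\varphi(x))$.

If $y$ lies on $\gamma$ or to its right, then $[p,y]$ leaves $p$ with a value of $\theta$ not exceeding that of $\gamma$.
If $y$ lies to the left of $\gamma$, then $[y,q]$ arrives at $q$ with a value of $\theta$ less than that of $\gamma$.
In either case one of the two lifts has an endpoint in $\bar U$, and by invariance it lies in $\bar U$ entirely.
Looking at its point over $y$, we get
\[\varphi(y)\ge\varphi(x)-\mathrm{const}\cdot|x,y|.\]
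The constant and the size of the neighborhood do not depend on $x$, so we can swap $x$ and $y$.

\medskip
Since $\varphi$ is continuous, its graph is the boundary of $\bar U$ and is therefore invariant under the flow.
In other words, $x\mapsto(x,\varphi(x))$ is a periodic Lipschitz unit vector field whose integral curves are geodesics.
They form a periodic foliation, and they are minimizing by \ref{thm:plane}(b).
\end{proof}

\section{Convex functions}

The next statement is the only place where the absence of simple closed geodesics is used.

\begin{proposition}\label{prop:convex}
If $g$ has no simple closed geodesics, then for every closed Euclidean disc $D\subset\RR^2$ there is a smooth function $f$ such that $\Hess f>0$ and $df\ne0$ on $D$.
\end{proposition}

\begin{proof}
It is enough to achieve $\Hess f>0$ on every disc.
Indeed, take two disjoint integer translates of $D$, and choose $f$ with $\Hess f>0$ on a disc containing all shortest paths between their points.
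By strict convexity along these paths, $f$ cannot have a critical point in both translates.
So a shift of $f$ works for $D$.

Suppose then that no smooth function has positive definite Hessian on $D$.
We will find a simple closed geodesic.

\step{An obstacle.}
Let $S$ be the compact set of unit vectors based in $D$.
The functions $v\mapsto\Hess f(v,v)$ form a linear subspace of $C(S)$ that misses the open convex cone of positive functions.
By the Hahn--Banach and Riesz theorems, there is a probability measure $\mu$ on $S$ such that
\begin{equation}\label{eq:mu}
\int_S\Hess f(v,v)\,d\mu(v)=0\qquad\text{for all } f\in C^\infty(\RR^2).
\end{equation}
Let $K\subset D$ be the projection of its support.
This nonempty compact set obeys a maximum principle:
\begin{itemize}
\item[$(*)$] \textit{If $h$ is smooth near $p\in K$ and $\Hess h>0$ at $p$, then $p$ is not a local maximum point of $h|_K$.}
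\end{itemize}
Suppose it is.
After subtracting $\varepsilon|p,\cdot\,|^2$ and a constant from $h$, we can find a small closed ball $B$ about $p$ such that $\Hess h>0$ on $B$, $h(p)>0$, and $h<0$ on $K\cap\partial B$.
Choose a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi'>0$ on $(0,\infty)$.
The function $\chi\circ h$, extended by zero outside $B$, agrees near $K$ with some $f\in C^\infty(\RR^2)$.
Since
\[\Hess(\chi\circ h)=\chi''(h)\,dh^2+\chi'(h)\Hess h,\]
we have $\Hess f\ge0$ on $K$ and $\Hess f>0$ at $p$.
This contradicts \eqref{eq:mu}.

\step{Shortcuts miss the obstacle.}
We claim that \textit{any path $\sigma\colon[0,1]\to\RR^2\setminus K$ of length at most $r$ is homotopic in $\RR^2\setminus K$, with fixed ends, to its chord $[\sigma(0),\sigma(1)]$.}

It suffices to show that all the chords $[\sigma(0),\sigma(t)]$ miss $K$.
Choose $\delta\in(0,r)$ less than the distance from $\sigma$ to $K$.
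If one of the chords meets $K$, then by continuity another one lies at distance exactly $\delta/4$ from $K$.
Take the functions $d$ and $\rho$ for the latter chord, and set
\[h=2c\delta\rho-d,\qquad N=\{z\in K: d(z)\le\delta\}.\]
By the choice of $\delta$, the estimates \eqref{eq:hess} apply at every point of $N$ and give $\Hess h\ge c\delta g$ there.
The maximum of $h$ on $N$ is at least $-\delta/4$.
At points where $d=\delta$, we have $h\le8cr^2\delta-\delta\le-\delta/2$.
So the maximum is attained where $d<\delta$, and it is a local maximum of $h|_K$.
This contradicts $(*)$.

\step{Tightening a loop.}
Fix $o\in K$.
Call a loop in $\RR^2\setminus K$ \emph{admissible} if its winding number about $o$ is nonzero, and let $L$ be the infimum of the lengths of admissible loops.
By the claim, $L\ge r$.
Choose admissible loops $\sigma_n\colon\RR/L\ZZ\to\RR^2$ of constant speed and of lengths $L_n\to L$.
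They wind around $o$, so they stay in a bounded set, and we may assume that they converge uniformly to a 1-Lipschitz loop $\sigma$.

Let $0<t-s<r$.
For large $n$, the claim shows that $\sigma_n$ remains admissible when $\sigma_n|_{[s,t]}$ is replaced by its chord.
Hence
\[L\le L_n-(t-s)L_n/L+|\sigma_n(s),\sigma_n(t)|.\]
In the limit, $|\sigma(s),\sigma(t)|=t-s$; so $\sigma$ is a closed geodesic.

Suppose $\sigma$ crosses itself transversely at parameters $s$ and $t$, where $0<t-s<L$.
Such a crossing persists under uniformly small perturbations.
So for large $n$ the loop $\sigma_n$ splits into two loops, whose lengths tend to $t-s$ and $L-(t-s)$.
Their winding numbers add up to that of $\sigma_n$, so one of them is admissible; this contradicts the definition of $L$.
Thus $\sigma$ has no transverse self-crossings, and its image is a simple closed geodesic.
\end{proof}

\section{Proof of the key lemma}

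Fix a sequence of moves from $(x,\alpha)$ to $(y,\beta)$.
Join $x$ to $y$ also by a broken geodesic with at most four edges, as in the paragraph on the grid.
Choose a disc $D$ that contains both routes, and let $f$ be given by Proposition~\ref{prop:convex}.

Since $df\ne0$ on $D$, the direction of the level curves of $f$ is given by a continuous angle $\psi\colon D\to\RR$.
We orient these curves so that the derivative of $f$ along $(z,\theta)$ has the sign of $\sin w$, where
\[w(z,\theta)=\psi(z)-\theta.\]
Adding a multiple of $2\pi$ to $\psi$, we may assume that $\alpha<\psi(x)\le\alpha+2\pi$.

Along any geodesic $\gamma$ in $D$, the sign of $\sin w$ is the sign of the strictly increasing function $(f\circ\gamma)'$.
We use this twice.

First, a positive $w$ stays positive as we go straight: at its first zero, $(f\circ\gamma)'$ would drop from positive values to zero.
Turning right only increases $w$.
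Since $w(x,\alpha)>0$, we get $w(y,\beta)>0$; that is, $\beta<\psi(y)$.

Second, along a geodesic in $D$ the function $w$ visits $\pi\ZZ$ at most once, so it changes by at most $2\pi$.
Hence $\psi=w+\theta$ changes by at most $2\pi+C_0$ along each of the four edges.

Altogether,
\[\beta<\psi(y)\le\psi(x)+4(2\pi+C_0)\le\alpha+10\pi+4C_0.\]
The constant $C=10\pi+4C_0$ depends on neither $D$ nor $f$, and the lemma follows.
\qed

\section{Final remarks}

Theorem~\ref{thm:plane}(a) needs no convex function on the whole plane, and no relation between the functions on different discs.
Only the bound in the key lemma is retained from them, and periodicity of the foliation comes from the definition of $U$.

We have treated Riemannian metrics only.
Reversibility enters, for example, through the half-turn $R$ in \S~\ref{sec:foliation}, and we make no claim about Schr\"oder's problem for nonreversible Finsler metrics.

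\end{document}
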